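\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\HH}{{\mathcal H}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\fq}{{\mathbb F}_q}
\newcommand{\bL}{{\boldsymbol L}}
\newcommand{\wt}{{\mathsf{wt}}}
\newcommand{\dist}{{\mathsf d}}
\newcommand{\spn}{{\mathsf{span}}}
\newcommand{\NX}{\N_q[\HH,\delta]}
\newcommand{\Nmin}{\N^-_q(\alpha,\kappa,\delta)}
\newcommand{\Nmax}{\N^+_q(\alpha,\kappa,\delta)}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
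\newtheorem{remark}[theorem]{Remark}

\title{Sharp Bounds on the Length of Linear Error-Correcting Index Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dau, Skachek and Chee bounded the optimal length of a linear $\delta$-error-correcting index code in terms of the generalized independence number $\alpha$ and the min-rank $\kappa$ of the instance. In this work, the smallest and the largest optimal length compatible with given $\alpha$, $\kappa$ and $\delta$ are determined exactly, over every finite field, whenever $\kappa\ge 40(2\delta+1)$. In particular, the Singleton bound $\kappa+2\delta$, previously known to be attained over large alphabets, is attained over all alphabets, even where no MDS code with these parameters exists.

An asymptotic version is proved for relative distances up to $1-1/q$. It follows that concatenating an optimal index code with an optimal classical code can lose a constant factor over every field, and a factor of $1.76$ over the binary field.

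Finally, for an individual instance, the two known bounds, whose difference grows linearly in $\delta$ when $\alpha<\kappa$, are replaced by two bounds whose difference does not depend on $\delta$. As an application, the binary pentagon instance is solved for every $\delta$.
\end{abstract}

\section{Introduction}

\subsection{Background}

In index coding, introduced by Birk and Kol~\cite{BK}, a sender broadcasts to receivers, each of which holds some of the messages and wants another one. The shortest linear broadcast over $\fq$ has length equal to the min-rank $\kappa=\kappa_q(\HH)$ of the instance $\HH$~\cite{BBJK,DSC}.

Dau, Skachek and Chee~\cite{DSC} allowed up to $\delta$ symbols to be corrupted at each receiver. Put $d=2\delta+1$. Let $\NX$ be the optimal length of a linear error-correcting index code (ECIC), let $\alpha=\alpha(\HH)$ be the generalized independence number, and let $N_q[k,d]$ be the least length of a classical linear code of dimension $k$ and distance $d$. Their $\alpha$-bound, Singleton bound and $\kappa$-bound together read
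\begin{equation}\label{eq:dsc}
\max\{N_q[\alpha,d],\,\kappa+2\delta\}\le \NX\le N_q[\kappa,d].
\end{equation}
The upper bound comes from concatenating an index code with a classical code. It equals $\kappa+2\delta$ when $q\ge\kappa+2\delta-1$. For $q=2$, a computer search in~\cite{DSC} showed that concatenation loses one symbol on the pentagon with $\delta=2$, and the design of good joint schemes was left open.

Later work extended these bounds to coded side information~\cite{BC} and to functional demands~\cite{GR}, related ECICs to matroids~\cite{TR}, and constructed optimal codes for special families of instances~\cite{KR,VR}. To our knowledge, (\ref{eq:dsc}) has remained the best general estimate in these parameters, and it was not known how much a joint design can save. Over a small field the range left by~(\ref{eq:dsc}) is wide, since classical codes stay far from the Singleton bound. One might therefore expect a sphere-packing or Plotkin bound in terms of $\kappa$ to hold for ECICs as well.

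\subsection{Our contribution}

We show that no such bound holds, and we find the true range. For $2\le\alpha\le\kappa$, let $\Nmin$ and $\Nmax$ be the minimum and the maximum of $\NX$ over all instances with $\alpha(\HH)=\alpha$ and $\kappa_q(\HH)=\kappa$. Our main result (Theorem~\ref{thm:main}) is that, for every $q$ and all $\kappa\ge40d$,
\begin{equation}\label{eq:main}
\begin{split}
\Nmin&=\max\{N_q[\alpha,d],\,\kappa+2\delta\},\\
\Nmax&=N_q[\kappa,d].
\end{split}
\end{equation}
For example, there are binary instances of arbitrarily large min-rank on which one error can be corrected with two extra bits. Concatenation needs about $\log_2\kappa$ extra bits.

The second equality in~(\ref{eq:main}) holds for all parameters. The first holds up to a factor $1+o(1)$ as $\kappa\to\infty$, provided that $d\le(q-1)\kappa$ or $\alpha\to\infty$ (Theorem~\ref{thm:allerrors}). Consequently, concatenation can lose a factor approaching $1+1/q$ over every field, and a factor $1.76$ over ${\mathbb F}_2$. Some hypothesis is needed for the first equality: Proposition~\ref{prop:kneser} strictly improves the lower bound in~(\ref{eq:dsc}) for a range of binary parameters with many errors.

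By~(\ref{eq:main}), a general improvement of~(\ref{eq:dsc}) has to use more information about the instance. We give one in terms of the value $\tau=\tau_q(\HH)$ of a linear program. For an instance with $n$ messages (Theorem~\ref{thm:tau}),
\begin{equation}\label{eq:tauintro}
\tau d\le\NX\le\tau d+q^n .
\end{equation}
When $\alpha<\kappa$, the interval in~(\ref{eq:dsc}) has width linear in $\delta$, while the interval in~(\ref{eq:tauintro}) has bounded width. For the binary pentagon we obtain the exact value $\lceil13(\delta+1)/4\rceil-1$.

The main difficulty is a lower bound on the min-rank of an instance whose messages are indexed by the vectors of weight at least $d$ in $\fq^N$. An index code assigns a row to each such vector. If this assignment were linear, an information set of its kernel would give the bound at once. However, the assignment is arbitrary, and the work lies in showing that nonlinear assignments do no better.

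Several tools are borrowed. Universal instances for the min-rank appear in~\cite{Peeters,CH}. Lemma~\ref{lem:sparse} is a case of the sparse incomparability lemma~\cite{NR,FV}. The pigeonhole and Cauchy--Schwarz steps of Section~\ref{sec:asym} are standard in additive combinatorics~\cite{TV}. The bound~(\ref{eq:tauintro}) is an elementary use of column multiplicities, as employed for the Griesmer bound~\cite{BM} and for unequal error protection~\cite{JC}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:inst} constructs the instances. Section~\ref{sec:exact} proves~(\ref{eq:main}), and Section~\ref{sec:asym} treats larger numbers of errors. The $\tau$-bound is derived in Section~\ref{sec:tau}. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\delta\ge1$ and $d=2\delta+1$, unless $\delta=0$ is written explicitly. We write $[n]=\{1,\dots,n\}$, and use $\wt$ and $\dist$ for Hamming weight and distance. A vector is \emph{heavy} if its weight is at least $d$, and \emph{light} otherwise.

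Let $V_q(N,r)$ be the size of a Hamming ball of radius $r$ in $\fq^N$. Let $h_q$ be the $q$-ary entropy function, and put $h=h_2$. We use the standard estimates~\cite{MS}
\begin{align}
V_q(N,r)&\le q^{Nh_q(r/N)}&&(r\le(1-1/q)N),\label{eq:vol1}\\
V_q(N,r)&\le q^r\,2^{Nh(r/N)}&&(r\le N/2).\label{eq:vol2}
\end{align}
The Griesmer bound and repetitions of the simplex code give
\begin{equation}\label{eq:griesmer}
\sum_{i=0}^{k-1}\Big\lceil\frac d{q^i}\Big\rceil\le N_q[k,d]\le\frac{q^k-1}{q-1}\Big\lceil\frac d{q^{k-1}}\Big\rceil .
\end{equation}

An instance $\HH$ has $n$ messages and $m$ receivers. Receiver $i$ demands the message with index $f(i)$ and knows those with indices in $\X_i$, where $f(i)\notin\X_i$. Several receivers may demand the same message. Put $\Y_i=[n]\setminus(\{f(i)\}\cup\X_i)$. We specify a receiver by the pair $(f(i),\Y_i)$, and we allow any finite index set in place of $[n]$.

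By~\cite[Corollary 3.9]{DSC}, an $n\times N$ matrix $\bL$ with rows $\bL_j$ defines a linear ECIC correcting $\delta$ errors if and only if
\begin{equation}\label{eq:crit}
\dist\big(\bL_{f(i)},\,\spn\{\bL_j:j\in\Y_i\}\big)\ge d\quad\text{for all }i\in[m].
\end{equation}
Equivalently, $z\bL$ is heavy for every $z$ in the set
\[
\I=\{z\in\fq^n:\ z_{\X_i}=0\text{ and }z_{f(i)}\ne0\text{ for some }i\}.
\]
The least such $N$ is $\NX$. The same criterion with $\delta=0$ describes linear index codes, and $\kappa_q(\HH)=\N_q[\HH,0]$.

Let $\J(\HH)$ be the family of all sets $\{f(i)\}\cup Y$ with $i\in[m]$ and $Y\subseteq\Y_i$. The number $\alpha(\HH)$ is the largest size of a set all of whose nonempty subsets lie in $\J(\HH)$. Always $\alpha(\HH)\le\kappa_q(\HH)$. If $\alpha(\HH)=1$, then the sum of the demanded messages is an index code and $\NX=d$. For this reason we only consider $\alpha\ge2$.

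\section{Constructions of Instances}\label{sec:inst}

\subsection{Prescribing $\alpha$ and $\kappa$}

Let $\E_k$ be the instance with $k$ messages, all demanded, and no side information. It satisfies $\alpha(\E_k)=\kappa_q(\E_k)=k$ and $\N_q[\E_k,\delta]=N_q[k,d]$.

\begin{definition}
The \emph{join} of two instances on disjoint message sets has the messages and the receivers $(f(i),\Y_i)$ of both. Thus every receiver knows all the messages of the other instance.
\end{definition}

\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item Each of $\alpha(\cdot)$, $\kappa_q(\cdot)$ and $\N_q[\cdot,\delta]$ takes on a join the larger of its values on the two parts.
\item Deleting a receiver does not increase $\N_q[\cdot,\delta]$, and lowers $\kappa_q(\cdot)$ by $0$ or $1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
In a join, each condition in~(\ref{eq:crit}) involves rows from one part only, and the shorter matrix can be padded with zero columns. Also, each member of $\J$ lies within one part. This proves the first claim. For the second, deletion removes a condition, and in the error-free case the deleted receiver can be served by one uncoded transmission.
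\end{IEEEproof}

The next lemma lowers $\alpha$ without changing the other two quantities. It is proved in the Appendix.

\begin{lemma}\label{lem:sparse}
For every $\HH$, $q$ and $\delta$, there is an instance $\HH'$ with $\alpha(\HH')\le2$, $\kappa_q(\HH')=\kappa_q(\HH)$ and $\N_q[\HH',\delta]=\NX$.
\end{lemma}

\begin{proposition}\label{prop:reduce}
Let $2\le\alpha\le\kappa$. Then $\Nmax=N_q[\kappa,d]$. Moreover, if some instance $\HH$ satisfies $\kappa_q(\HH)\ge\kappa$ and $\NX\le N$, then
\[
\Nmin\le\max\{N_q[\alpha,d],\,N\}.
\]
\end{proposition}
\begin{IEEEproof}
Delete receivers of $\HH$ until its min-rank equals $\kappa$, apply Lemma~\ref{lem:sparse}, and take the join with $\E_\alpha$. By Lemma~\ref{lem:ops}, the result has parameters $\alpha$ and $\kappa$, and its optimal length is at most $\max\{N_q[\alpha,d],N\}$. Starting from $\HH=\E_\kappa$, no deletion is needed, and the optimal length is exactly $N_q[\kappa,d]$. This is the maximum by~(\ref{eq:dsc}).
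\end{IEEEproof}

\subsection{The Universal Instance}

\begin{definition}
Let $N\ge d$, and let $S$ be the set of heavy vectors in $\fq^N$. The instance $\U_q(N,d)$ has one message for each element of $S$. It has a receiver $(w,Y)$ for every $w\in S$ and $Y\subseteq S$ such that $\dist(w,\spn\,Y)\ge d$.
\end{definition}

\begin{lemma}\label{lem:univ}
We have $\N_q[\U_q(N,d),\delta]\le N$. If $\kappa_q(\U_q(N,d))\le k$, then there is a map $\phi:S\to\fq^k$ with the following property.
\begin{itemize}
\item[(P)] If $u_1,\dots,u_t\in S$ are not necessarily distinct and $\phi(u_1)\in\spn\{\phi(u_2),\dots,\phi(u_t)\}$, then some combination $\sum_ia_iu_i$ with $a_1=1$ is light.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
The matrix whose row indexed by $u\in S$ is $u$ itself satisfies~(\ref{eq:crit}). For the second claim, let $\phi(u)$ be the row indexed by $u$ in an index code of length $k$. If all the combinations in (P) are heavy, then $(u_1,\{u_2,\dots,u_t\})$ is a receiver, so $\phi(u_1)\notin\spn\{\phi(u_2),\dots,\phi(u_t)\}$.
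\end{IEEEproof}

The case $t=1$ of (P) shows that $\phi$ never vanishes. Property (P) is preserved if each value $\phi(u)$ is multiplied by its own nonzero scalar.

\section{Attaining the Singleton Bound}\label{sec:exact}

\begin{theorem}\label{thm:exact}
For every $q$ and all $N\ge40d$,
\[
\kappa_q(\U_q(N,d))=N-2\delta .
\]
\end{theorem}
\begin{IEEEproof}
The inequality $\le$ follows from Lemma~\ref{lem:univ} and the Singleton bound in~(\ref{eq:dsc}). Suppose that it is strict. Then there is a map $\phi:S\to\fq^k$ with property (P), where $k=N-d$. We shall find a dependency among values of $\phi$ whose terms can be exchanged, one at a time, until the light combination promised by (P) becomes heavy.

Note that $N\ge120$, $h(1/40)<0.169$ and $h(1/10)<0.469$. By~(\ref{eq:vol2}), $|S|\ge q^N-q^{0.2N}\ge\frac34q^N$.

\emph{Step 1: small fibers.} For each one-dimensional subspace $p$ of $\fq^k$ that meets $\phi(S)$, fix $x_p\in S$ with $\phi(x_p)\in p$. If $\phi(x)\in p$, then by (P) there is a scalar $\lambda$ such that $x-\lambda x_p$ is light. We have $\lambda\neq0$ because $x$ is heavy. Replace $\phi(x)$ by $\lambda\phi(x_p)$, taking $\lambda=1$ for $x=x_p$. This only rescales the values of $\phi$, so (P) still holds. Now
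\begin{equation}\label{eq:fiber}
\text{each fiber of $\phi$ lies in a ball of radius $d-1$.}
\end{equation}

\emph{Step 2: exchangeable pairs.} Put $M=q^N/(8N)$. We construct distinct coordinates $t_1,\dots,t_d\in[N]$ and families $P_1,\dots,P_d$. Each $P_j$ consists of at least $M$ pairwise disjoint ordered pairs $(x^0,x^1)$ of elements of $S$ such that
\begin{itemize}
\item $\phi(x^0)=\phi(x^1)$;
\item $x^0$ and $x^1$ agree at $t_1,\dots,t_{j-1}$ and differ at $t_j$.
\end{itemize}
Given $t_1,\dots,t_{j-1}$, classify the vectors $x\in S$ by $\phi(x)$ and by their entries at these coordinates. There are at most $q^{k+d-1}\le q^N/2$ classes. Split each class into pairs, leaving at most one element over. This gives at least $q^N/8$ disjoint pairs. Each pair differs in some coordinate, so at least $M$ of them differ in a common coordinate, which we call $t_j$.

\emph{Step 3: a generic dependency.} Put $P_{d+j}=P_j$ for $j\in[d]$. For $i\in[2d]$, choose $(x_i^0,x_i^1)\in P_i$ uniformly and independently. Let $R$ be the event
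\[
\sum_{i=1}^d\phi(x_i^0)=\sum_{i=d+1}^{2d}\phi(x_i^0).
\]
The two sides are independent and identically distributed in $\fq^k$, so $\Pr(R)\ge q^{-k}$.

For $\sigma\in\Sigma=\{0,1\}^d\times\{0\}^d$ and $a\in\fq^{2d}$, put
\[
c(\sigma,a)=\sum_{i=1}^{2d}a_i\,x_i^{\sigma_i}.
\]
Call $a$ \emph{partial} if it has both a nonzero entry and a zero entry. Fix $\sigma$ and a partial $a$, say with $a_i\ne0$ and $a_l=0$. The vector $x_i^{\sigma_i}$ is uniform on a set of size at least $M$, so
\[
\Pr\big(\wt(c(\sigma,a))\le4d\big)\le V_q(N,4d)/M .
\]
This event does not involve the $l$th pair. Given all the other pairs, $R$ prescribes $\phi(x_l^0)$. By~(\ref{eq:fiber}), the conditional probability of $R$ is therefore at most $V_q(N,d)/M$.

Let $B$ be the event that $\wt(c(\sigma,a))\le4d$ for some $\sigma\in\Sigma$ and some partial $a$. By a union bound and~(\ref{eq:vol2}),
\begin{align*}
\Pr(B\mid R)&\le q^k\,2^dq^{2d}\,V_q(N,4d)\,V_q(N,d)\,M^{-2}\\
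&\le64N^2\,2^{d+0.638N}\,q^{6d-N}\\
&\le64N^2\,2^{7d-0.362N}\le64N^2\,2^{-0.187N}.
\end{align*}
This is less than $1$ for $N\ge120$. Fix a choice of pairs for which $R$ holds and $B$ does not.

\emph{Step 4: the exchanges.} Since $\phi(x_i^1)=\phi(x_i^0)$, the event $R$ and (P) give, for each $\sigma\in\Sigma$, a vector $a^\sigma$ such that $a^\sigma_1=1$ and $c(\sigma,a^\sigma)$ is light. As $B$ fails, $a^\sigma$ has no zero entry.

Let $\sigma$ and $\sigma'$ differ in one position. By~(\ref{eq:fiber}), the vectors $c(\sigma,a^{\sigma'})$ and $c(\sigma',a^{\sigma'})$ are at distance at most $2d-2$. Hence
\[
\wt\big(c(\sigma,a^{\sigma'}-a^\sigma)\big)\le(2d-2)+2(d-1)<4d .
\]
The first entry of $a^{\sigma'}-a^\sigma$ is zero, and this vector cannot be partial, so it vanishes. Thus $a^\sigma$ is the same vector $a$ for all $\sigma\in\Sigma$.

By Step 2, the entry of $c(\sigma,a)$ at $t_j$ does not depend on $\sigma_{j+1},\dots,\sigma_d$. It changes when $\sigma_j$ is flipped, because $a_j\ne0$. We can therefore choose $\sigma_1,\dots,\sigma_d$ in turn so that the entries at $t_1,\dots,t_d$ are all nonzero. Then $c(\sigma,a)$ is heavy, a contradiction.
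\end{IEEEproof}

\begin{theorem}[Exact range]\label{thm:main}
Let $q$ be any prime power, let $2\le\alpha\le\kappa$, and let $\kappa\ge40d$. Then
\begin{align*}
\Nmin&=\max\{N_q[\alpha,d],\,\kappa+2\delta\},\\
\Nmax&=N_q[\kappa,d].
\end{align*}
\end{theorem}
\begin{IEEEproof}
Let $N=\kappa+2\delta$. By Theorem~\ref{thm:exact} and Lemma~\ref{lem:univ}, the instance $\U_q(N,d)$ has min-rank $\kappa$ and an ECIC of length $N$. Apply Proposition~\ref{prop:reduce} and~(\ref{eq:dsc}).
\end{IEEEproof}

\begin{remark}
For $\alpha=2$, Theorem~\ref{thm:main} gives instances on which $2\delta$ redundant symbols suffice. By the sphere-packing bound, concatenation needs at least $\log_q\binom\kappa\delta$ redundant symbols. For fixed $q$ and $\delta$, the ratio of these two quantities is unbounded.
\end{remark}

The first formula in Theorem~\ref{thm:main} fails when $\delta$ is large compared with $\kappa$, as the following bound shows. Its proof uses Kneser's coloring of $t$-sets.

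\begin{proposition}\label{prop:kneser}
If $\kappa_2(\HH)>\lceil\log_2(\delta+4)\rceil$, then $\N_2[\HH,\delta]\ge3\delta+3$.
\end{proposition}
\begin{IEEEproof}
Suppose that there is an ECIC of length $3\delta+2$, and put $t=\delta+1$. Append a parity column, and replace the rows of undemanded messages by zero. The resulting matrix $\bL$ has $3t$ columns and satisfies~(\ref{eq:crit}) with $2t$ in place of $d$. Its nonzero rows have weight at least $2t$.

Let $v=\bL_{f(i)}$, and let $u$ be a nonzero row indexed by $\Y_i$. Each coordinate contributes $0$ or $2$ to $\wt(u)+\wt(v)+\wt(u+v)$, and this sum is at least $6t$. Hence all three weights equal $2t$, and the zero sets of $u$ and $v$ are disjoint $t$-sets. If $u'\ne u$ were another nonzero row indexed by $\Y_i$, then $u+u'$ would be a nonzero vector supported inside the support of $v$. This would give $\wt(v+u+u')<2t$. So the nonzero rows indexed by $\Y_i$ are all equal.

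Color a nonzero row by the position of its first zero if this position is at most $t+1$, and by $t+2$ otherwise. The set $\{t+2,\dots,3t\}$ cannot contain two disjoint $t$-sets, so $u$ and $v$ above have different colors. Replace the $\delta+3$ colors by distinct nonzero binary vectors of length $\lceil\log_2(\delta+4)\rceil$, and the zero rows by the zero vector. The result is an index code, contrary to the hypothesis.
\end{IEEEproof}

For $\alpha=2$ and $\lceil\log_2(\delta+4)\rceil<\kappa\le\delta+2$, the lower bound in~(\ref{eq:dsc}) is only $3\delta+2$.

\section{Larger Numbers of Errors}\label{sec:asym}

\subsection{The Min-Rank of the Universal Instance}

The proof of Theorem~\ref{thm:exact} needs balls of radius $4d$ to be small. A different argument reaches every relative distance below $1-1/q$, at the price of an error term.

\begin{theorem}\label{thm:asym}
Fix $q$ and $0<\eps<1-1/q$. For all sufficiently large $N$ and all $d\le(1-1/q-\eps)N$,
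\[
\kappa_q(\U_q(N,d))>N-d-\eps N .
\]
\end{theorem}
\begin{IEEEproof}
Choose $0<\rho<1-1/q$ with $h_q(\rho)\le\eps/2$, and put
\begin{gather*}
\beta=\min\{\eps,\ 1-h_q(1-1/q-\eps)\},\\
K=\lceil1/\rho\rceil,\qquad\eta=\beta/2^{K+3}.
\end{gather*}
These positive constants depend only on $q$ and $\eps$. By~(\ref{eq:vol1}), there are at most $q^{(1-\beta)N}$ light vectors, and so $|S|\ge q^N/2$. If $\xi$ is uniform in $S$, then for any $b\in\fq^N$ and any scalar $\lambda\ne0$,
\begin{equation}\label{eq:light}
\Pr(b+\lambda\xi\text{ is light})\le2q^{-\beta N}.
\end{equation}
Suppose that the theorem fails. Then there is a map $\phi:S\to\fq^k$ with property (P), where $k=\lfloor N-d-\eps N\rfloor$.

\emph{Step 1: popular sums.} Put $\gamma(x)=(x,\phi(x))\in\fq^{N+k}$. Let $p_s$ be the distribution of $\gamma(\xi_1)+\dots+\gamma(\xi_s)$, where the $\xi_i$ are independent and uniform in $S$. Let $\mu_s=\max_zp_s(z)$. The sequence $\mu_s$ is nonincreasing and lies in $[q^{-2N},1]$. Hence, among the numbers $(K+1)(2q)^j$ with $0\le j<\lceil2/\eta\rceil$, there is an $r$ such that $\mu_{2qr}\ge q^{-\eta N}\mu_r$. Put
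\[
s=qr,\quad\theta=\tfrac12q^{-\eta N},\quad D=\{z:p_s(z)\ge\theta\mu_r\}.
\]
Note that $s>K$ and that $s$ is bounded in terms of $q$ and $\eps$. By the Cauchy--Schwarz inequality,
\[
2\theta\mu_r\le\mu_{2s}\le\sum_zp_s(z)^2\le\mu_r\,p_s(D)+\theta\mu_r .
\]
Thus the set $\G=\{(x_1,\dots,x_s)\in S^s:\sum_i\gamma(x_i)\in D\}$ has density at least $\theta$ in $S^s$.

\emph{Step 2: representations of a popular sum.} Let $z=(z',z'')\in D$, and condition $(\xi_1,\dots,\xi_s)$ on $\sum_i\gamma(\xi_i)=z$. We claim that, for every $b\in\fq^N$ and every nonconstant $a\in\fq^s$,
\begin{equation}\label{eq:spread}
\Pr\Big(b+\sum_ia_i\xi_i\text{ is light}\Big)\le2q^{-\beta N}/\theta .
\end{equation}
Some value $\lambda$ occurs at least $s/q=r$ times in $a$. The set $J=\{i:a_i\ne\lambda\}$ is nonempty, and $s-|J|\ge r$. Under the conditioning,
\[
\sum_ia_i\xi_i=\lambda z'+\sum_{i\in J}(a_i-\lambda)\xi_i .
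\]
The conditioning multiplies the probability of any value of $(\xi_i)_{i\in J}$ by at most $\mu_{s-|J|}/p_s(z)\le1/\theta$. So~(\ref{eq:spread}) follows from~(\ref{eq:light}).

\emph{Step 3: two popular sums with a heavy difference.} Let $\theta_0=\theta$ and $\theta_{j+1}=\theta_j^2/2$. For $j\le K$, the number $\theta_j^2$ is at least a positive constant times $q^{-\beta N/4}$. Since $N$ is large,
\begin{equation}\label{eq:theta}
\theta_j^2\ge4q^{-\eps N/2}\quad\text{and}\quad\theta_j>2q^{1-\beta N}\qquad(j\le K).
\end{equation}
We construct $x_1,\dots,x_j$ and $y_1,\dots,y_j$ in $S$ such that
\begin{itemize}
\item $\phi(x_i)=\phi(y_i)$ for all $i\le j$;
\item $c_j=\sum_{i\le j}(x_i-y_i)$ has weight at least $j\rho N$;
\item the set $\G_j$ of all $g\in S^{s-j}$ for which both $(x_1,\dots,x_j,g)$ and $(y_1,\dots,y_j,g)$ lie in $\G$ has density at least $\theta_j$.
\end{itemize}
These conditions hold for $j=0$. We stop as soon as $c_j$ is heavy, which happens for some $j\le K$.

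Suppose that $c_j$ is light, and let $T$ be its support. Classify the vectors $x\in S$ by $(\phi(x),x_T)$. There are at most $q^{k+d}\le q^{(1-\eps)N}$ classes. Choose $x$ uniformly in $S$, and then $y$ uniformly in the class of $x$. By~(\ref{eq:vol1}),
\[
\Pr(\dist(x,y)\le\rho N)\le\frac{q^{(1-\eps)N}V_q(N,\rho N)}{|S|}\le2q^{-\eps N/2}.
\]
Choose $g\in S^{s-j-1}$ uniformly and independently. Given the class and $g$, the events $(x,g)\in\G_j$ and $(y,g)\in\G_j$ are independent and equally likely. By convexity, both occur with overall probability at least $\theta_j^2$. In view of~(\ref{eq:theta}), there are therefore $x$ and $y$ in one class, with $\dist(x,y)>\rho N$, for which both events hold on a set of $g$ of density at least $\theta_j^2/2$. Take $x_{j+1}=x$ and $y_{j+1}=y$. Since $x-y$ vanishes on $T$, we have $\wt(c_{j+1})>\wt(c_j)+\rho N$, as required.

Let $c=c_j$ be the heavy vector at which we stop. For $g\in S^{s-j}$, let $w$ be the sum of $y_1,\dots,y_j$ and the entries of $g$. As $j<s$, inequality~(\ref{eq:light}) shows that the set of $g$ for which $c+\lambda w$ is light for some $\lambda\ne0$ has density at most $2q^{1-\beta N}<\theta_j$. Choose $g\in\G_j$ outside this set. We obtain two elements $(w+c,z'')$ and $(w,z'')$ of $D$ such that
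\begin{equation}\label{eq:line}
c+\lambda w\text{ is heavy for all }\lambda\in\fq .
\end{equation}

\emph{Step 4: the contradiction.} Draw two independent uniform $s$-tuples $(u_i)$ and $(v_i)$ from $S^s$, conditioned on
\[
\sum_i\gamma(u_i)=(w+c,z''),\qquad\sum_i\gamma(v_i)=(w,z'').
\]
Then $\sum_i\phi(u_i)=\sum_i\phi(v_i)$. By (P), for every outcome some combination $\sum_ia_iu_i+\sum_ib_iv_i$ with $a_1=1$ is light.

If $a$ and $b$ are both constant, this combination is $c+(1+b_1)w$, which is heavy by~(\ref{eq:line}). If one of them is nonconstant, fix the other tuple and apply~(\ref{eq:spread}). Summing over $a$ and $b$, a light combination exists with probability at most $4q^{2s}q^{-(\beta-\eta)N}$. This is less than $1$ for large $N$, a contradiction.
\end{IEEEproof}

\subsection{The Cost of Concatenation}

\begin{theorem}\label{thm:allerrors}
Fix $q$ and $\eps>0$. For all sufficiently large $\kappa$, all $2\le\alpha\le\kappa$ and all $\delta\ge1$,
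\[
\Nmin\le\max\{N_q[\alpha,d],\,(1+\eps)A\},
\]
where $A=\max\{\kappa+2\delta,\ qd/(q-1)\}$. Consequently,
\[
\Nmin=(1+o(1))\max\{N_q[\alpha,d],\,\kappa+2\delta\}
\]
as $\kappa\to\infty$, provided that $d\le(q-1)\kappa$ or $\alpha\to\infty$.
\end{theorem}
\begin{IEEEproof}
Let $N=\lfloor(1+\eps)A\rfloor$, and define $\eps'>0$ by $1-2\eps'=1/(1+\eps/2)$. For large $\kappa$ we have $A+1\le(1-2\eps')N$. This gives $d\le(1-1/q-\eps')N$ and $\kappa\le N-d-\eps'N$. By Theorem~\ref{thm:asym}, the min-rank of $\U_q(N,d)$ is at least $\kappa$. Proposition~\ref{prop:reduce} now gives the inequality.

If $d\le(q-1)\kappa$, then $A\le\kappa+2\delta+1$. In general, $N_q[\alpha,d]\ge(1-q^{-\alpha})\,qd/(q-1)$ by~(\ref{eq:griesmer}). The last assertion follows from these two estimates and~(\ref{eq:dsc}).
\end{IEEEproof}

\begin{corollary}\label{cor:cost}
For every $q$, the supremum of the ratio $N_q[\kappa_q(\HH),d]/\NX$ over all $\HH$ and $\delta$ is at least $1+1/q$. For $q=2$ it exceeds $1.76$.
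\end{corollary}
\begin{IEEEproof}
Take $\alpha=2$ and $d=(q-1)\kappa+O(1)$, and let $\kappa\to\infty$. By Theorem~\ref{thm:allerrors} and~(\ref{eq:griesmer}), there are instances of min-rank $\kappa$ with optimal length $(q+o(1))\kappa$. On the other hand, (\ref{eq:griesmer}) gives
\[
N_q[\kappa,d]\ge\frac{qd}{q-1}+\kappa-O(\log\kappa)=(q+1-o(1))\kappa .
\]
For $q=2$, take $d=\kappa$ odd. Binary codes of relative distance at least $\Delta$ have rate at most $h\big(\frac12-\sqrt{\Delta(1-\Delta)}\big)+o(1)$~\cite{MRRW}. At $\Delta=0.284$ the main term is below $0.283$. Hence $N_2[\kappa,\kappa]>\kappa/0.284>3.521\kappa$ for large $\kappa$.
\end{IEEEproof}

\section{The $\tau$-Bound}\label{sec:tau}

We now fix the instance and let $\delta$ vary.

\begin{definition}
Let $\tau_q(\HH)$ be the minimum of $\sum_{u\in\fq^n}\omega_u$ over all real $\omega_u\ge0$ such that
\begin{equation}\label{eq:lp}
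\sum_{u:\ z\cdot u\ne0}\omega_u\ge1\quad\text{for all }z\in\I .
\end{equation}
\end{definition}

\begin{theorem}[$\tau$-bound]\label{thm:tau}
Let $\tau=\tau_q(\HH)$ and $\Lambda=n\ln q$. For all $\delta$,
\[
\tau d\le\NX\le\tau d+|\I|/(q-1),
\]
and also $\NX\le\lceil\tau(d+\sqrt{2d\Lambda}+2\Lambda)\rceil$. For $q=2$, the lower bound improves to $\lceil\tau(d+1)\rceil-1$.
\end{theorem}
\begin{IEEEproof}
Suppose that the column $u^T$ occurs $n_u$ times in an ECIC. Then $\omega_u=n_u/d$ satisfies~(\ref{eq:lp}), which gives the lower bound. For $q=2$, first append a parity column, after which $\wt(z\bL)\ge d+1$ for all $z\in\I$.

Proportional vectors $z$ give the same constraint, so there are $|\I|/(q-1)$ constraints. A basic optimal solution $\omega$ has at most this many nonzero entries. Taking $\lceil d\omega_u\rceil$ copies of each column $u^T$ gives the first upper bound.

For the second, put $\nu=d+\sqrt{2d\Lambda}+2\Lambda$, so that $\nu-\sqrt{2\nu\Lambda}\ge d$. Draw $\lceil\tau\nu\rceil$ columns independently from the distribution $\omega/\tau$. For each $z\in\I$, the weight of $z\bL$ is binomial with mean at least $\nu$. By the Chernoff bound, it is less than $d$ with probability at most $e^{-\Lambda}=q^{-n}$. Since $|\I|<q^n$, some outcome is an ECIC.
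\end{IEEEproof}

Thus $\NX=\tau d+O(1)$ as $\delta\to\infty$. By~(\ref{eq:griesmer}), the $\alpha$-bound and the $\kappa$-bound have slopes $\sum_{i<\alpha}q^{-i}$ and $\sum_{i<\kappa}q^{-i}$ in $d$. Whenever $\alpha<\kappa$, at least one of them is therefore off by an amount linear in $\delta$. In the following example both are.

\begin{example}
Let $\HH$ be the pentagon instance of~\cite[Example 4.8]{DSC}, for which $\alpha=2$ and $\kappa_2=3$. We show that, for all $\delta$,
\begin{equation}\label{eq:pent}
\N_2[\HH,\delta]=\big\lceil13(\delta+1)/4\big\rceil-1 .
\end{equation}
The bounds in~(\ref{eq:dsc}) are $3\delta+O(1)$ and $3.5\delta+O(1)$.

Label the messages by ${\mathbb Z}_5$ so that $f(i)=i$ and $\Y_i=\{i-1,i+1\}$. Then $\I$ consists of the cyclic shifts of $10000$, $11000$ and $11100$. For a column $u$, let $a$, $b$ and $c$ count the vectors $z$ of these three types with $z\cdot u=1$. Up to cyclic shifts, the nonzero columns are as follows.
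\[
\begin{array}{c|ccc|c}
u&a&b&c&6a+5b+2c\\\hline
10000&1&2&3&22\\
11000&2&2&2&26\\
10100&2&4&4&40\\
11100&3&2&3&34\\
11010&3&4&1&40\\
11110&4&2&2&38\\
11111&5&0&5&40
\end{array}
\]
Adding the constraints~(\ref{eq:lp}) with weights $6$, $5$ and $2$, according to type, gives $40\tau\ge65$. So $\tau\ge13/8$, and Theorem~\ref{thm:tau} gives the inequality $\ge$ in~(\ref{eq:pent}).

For $r=1,2,3,4$, there is a matrix $\bL^{(r)}$ with $\lceil13r/4\rceil$ columns such that $\wt(z\bL^{(r)})\ge2r$ for all $z\in\I$. For $r=1$ and $r=2$, follow an index code of length $3$ by a $[4,3,2]_2$ code and a $[7,3,4]_2$ code, respectively. For $r=3$, append a parity column to the matrix of length $9$ in~\cite[Example 4.8]{DSC}. For $r=4$, take the five shifts of $10100$, the five shifts of $11010$, and three copies of $11111$.

Write $\delta+1=4j+r$ with $1\le r\le4$. Place $j$ copies of $\bL^{(4)}$ next to $\bL^{(r)}$, and delete one column. This gives an ECIC of the length in~(\ref{eq:pent}).
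\end{example}

\section{Conclusions}\label{sec:concl}

We have determined the extreme values of the optimal length of a linear ECIC for given $\alpha$, $\kappa$ and $\delta$. The answer is exact for $\kappa\ge40d$, and asymptotically exact when $d\le(q-1)\kappa$ or $\alpha\to\infty$. For a fixed instance, the $\tau$-bound gives the optimal length up to an additive constant.

Three questions remain open. First, when $\alpha$ is bounded and $d>(q-1)\kappa$, Theorem~\ref{thm:allerrors} determines $\Nmin$ only within a factor $(1+o(1))/(1-q^{-\alpha})$. Second, we do not know whether the error term in Theorem~\ref{thm:asym} can be removed. Third, our extremal instances are at least exponentially large in $\kappa$, and their messages are demanded by many receivers. We do not know whether Theorem~\ref{thm:main} holds for side information graphs, where each message is demanded once.

\appendix

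\begin{IEEEproof}[Proof of Lemma~\ref{lem:sparse}]
We adapt the random construction of~\cite{NR,FV}. Put $Q=q^{\NX}$, and let $M$ be a large integer. The messages of $\HH'$ are indexed by $[n]\times[M]$. A \emph{lift} of a receiver $(f,Y)$ of $\HH$ is a receiver
\[
\big((f,g(f)),\ \{(j,g(j)):j\in Y\}\big),
\]
where $g$ is a map from $\{f\}\cup Y$ to $[M]$. The lift \emph{involves} the messages $(j,g(j))$ for $j\in\{f\}\cup Y$. A \emph{box} is a tuple of sets $B_1,\dots,B_n\subseteq[M]$, each of size at least $M/Q$. A lift lies in the box if $g(j)\in B_j$ for all $j\in\{f\}\cup Y$.

For each of the $m$ receivers, choose $t=\lceil M^{4/3}\rceil$ lifts uniformly and independently. A random lift lies in a given box with probability at least $Q^{-n}$, and there are at most $2^{nM}$ boxes. By the Chernoff bound, with probability at least
\[
1-m2^{nM}\exp(-tQ^{-n}/8)=1-o(1),
\]
every box contains at least $tQ^{-n}/2>M$ of the chosen lifts of every receiver.

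Two random lifts involve two common messages with probability at most $n^2/M^2$. The expected number of such pairs is $O(M^{2/3})$, so with probability $1-o(1)$ there are at most $M$ of them. Fix an outcome with both properties, and delete one lift from each such pair. The remaining lifts are the receivers of $\HH'$. Every box still contains a lift of every receiver.

Let $\delta'\in\{0,\delta\}$. A code $\bL$ for $\HH$ correcting $\delta'$ errors gives one for $\HH'$, by assigning the row $\bL_j$ to all the messages $(j,\cdot)$. Conversely, take a code for $\HH'$ correcting $\delta'$ errors, of length at most $\NX$. It has at most $Q$ distinct rows. Let $\bL_j$ be a most frequent row among the messages $(j,\cdot)$, and let $B_j\subseteq[M]$ be the set where it occurs. These sets form a box, which contains a lift of every receiver. Hence $\bL$ satisfies~(\ref{eq:crit}) for $\HH$ and $\delta'$. Since $\N_q[\HH,\delta']\le\NX$, we conclude that $\N_q[\HH',\delta']=\N_q[\HH,\delta']$.

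Finally, suppose that all the nonempty subsets of a three-element set $\{a,b,c\}$ lie in $\J(\HH')$. Then some receiver demands one of the three messages, say $a$, and involves $b$ and $c$. Since $\{b,c\}\in\J(\HH')$, another receiver demands $b$ or $c$ and involves both. These two receivers involve two common messages, which was excluded. Thus $\alpha(\HH')\le2$.
\end{IEEEproof}

\end{document}
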